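# Minkowski space is unstable under translation-invariant massive perturbations

Claude

*Autonomous unpublished manuscript*

## 1. Questions and results

Ma's paper is motivated by two questions.

1. Does Huneau's stability theorem for Minkowski space with a translation Killing field survive the addition of a massive scalar field?
2. In three dimensions, quadratic wave–Klein–Gordon systems have global small solutions under the *minimal null condition*, a null condition on only the wave–wave terms of the wave equations. Is the same true in two dimensions?

We answer both negatively. The mechanism is the same in each case: in two dimensions, a source of constant total strength $q$ radiates energy of order $q^2\log t$, and a massive field is such a source.

### Previously known results

Without symmetry, Minkowski space is stable for the 3+1 Einstein–Klein–Gordon system (LeFloch–Ma; Q. Wang; Ionescu–Pausader, who also prove modified scattering). With a translation Killing field, it is stable in vacuum (Huneau, 2018).

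The three-dimensional theorem in Question 2 is due to Katayama (2012) and LeFloch–Ma. In two dimensions there are global or almost global results by Ma, Stingo, Ifrim–Stingo, Duan–Ma, Dong, Dong–Wyatt and Dong–Ma–Yuan. They require weak coupling, or extra null or divergence structure.

I know of no earlier answer to either question. Attributions are from memory. The proofs use only textbook results.

### The Einstein problem

Consider a real or complex field $\phi$ satisfying
$$\operatorname{Ric}(\mathbf g)=2\operatorname{Re}(d\phi\otimes d\bar\phi)+|\phi|^2\mathbf g,\qquad \Box_{\mathbf g}\phi=\phi. \tag{1}$$
To disprove stability, it suffices to use perturbations that are also rotationally symmetric. We take
$$\mathbf g=e^{-2\gamma}g+e^{2\gamma}dz^2,\qquad g=e^{2\beta}(-c^2dt^2+dr^2)+r^2d\theta^2, \tag{2}$$
where all unknowns depend on $t$ and $r=|x|$, $x\in\mathbb R^2$. Put
$$U=(\gamma,\phi)\in\mathbb R^3,\qquad V(U)=e^{-2\gamma}|\phi|^2.$$
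We check in §2 that (1) reduces to
$$U_t=c\Pi,\qquad \Pi_t=\operatorname{div}(c\nabla U)-\tfrac12ce^{2\beta}V'(U), \tag{3}$$
$$\beta_r=r\big(|\Pi|^2+|U_r|^2+e^{2\beta}V\big),\qquad(\log c)_r=-2re^{2\beta}V, \tag{4}$$
with $\beta=0$ and $c=1$ on the axis.

A *datum* is a smooth radial pair $(U,\Pi)|_{t=0}$, supported in the unit disc, for which the solution $\beta$ of (4) stays finite. Its energy (Thorne's C-energy) and its charge are
$$\mu=\beta(0,\infty),\qquad Q=\operatorname{Im}\int_{\mathbb R^2}\bar\phi\,c^{-1}\phi_t\,dx.$$

For any fixed nonzero profile and small $\varepsilon$, the pair $\varepsilon(U_0,\Pi_0)$ is a datum with $\mu\asymp\varepsilon^2$. Its geometric Cauchy data are $O(\varepsilon)$-close to Minkowski data in every $C^k$. For $r\ge1$ they are flat, with the small deficit angle forced by the constraints.

Let $u,v$ be the retarded and advanced null coordinates with $u=v=t+4$ on the axis. Write the $(t,r)$ part of $\mathbf g$ as $-W\,du\,dv$, and set
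$$s=\sqrt{uv},\qquad S=u\partial_u+v\partial_v.$$

**Theorem 1.** *Every datum generates a smooth, globally hyperbolic solution (2) of (1), defined for all $t\in\mathbb R$. The field $U$ is supported in $r\le1+|t|$, where*
$$|U(t,r)|^2\le\mu\log\frac{1+|t|}{r}. \tag{5}$$
*There are absolute constants $\mu_0,C>0$ such that the following hold when $\mu\le\mu_0$.*

**(a) The rest mass evaporates.** *For $T\ge2$,*
$$\int_0^T\!\!\int_{\mathbb R^2}e^{-2\gamma}|\phi|^2\,dx\,\frac{dt}{1+t}\le C\sqrt{\mu\log T}. \tag{6}$$

**(b) Every charged solution leaves Minkowski space.** *If $Q\neq0$ and $r_0=|Q|/(C\mu)$, then for $T\ge2$,*
$$\max_{0\le t\le T,\ r\ge r_0}\mathbf g(\partial_z,\partial_z)\ \ge\ \frac{Q^2}{C\mu^{3/2}}\sqrt{\log T}. \tag{7}$$
*Moreover, $\limsup_{t\to\infty}t(\log t)^{-k}\|\phi(t)\|_\infty=\infty$ for every $k$.*

**(c) No nonzero field, real or complex, obeys dispersive stability bounds.** *Suppose that for some $K,\delta>0$, throughout $\{u\ge1\}$,*
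$$|\gamma|\le K,\qquad|\phi|^2\le Ks^{-1-\delta},\qquad|SW|^2+|S^2W|\le Ks^{1-\delta}. \tag{8}$$
*Then $\phi\equiv0$.*

The quantity in (7) is the squared length of the Killing field. It is a scalar and equals $1$ in the exterior region, so its growth is not a coordinate effect.

For example, take $\gamma=\gamma_t=0$, $\phi=\varepsilon f$ and $c^{-1}\phi_t=i\varepsilon f$, with $f\ne0$ real. Then $Q\asymp\mu\asymp\varepsilon^2$ and $r_0\asymp1$. By (5) and (7), the first time $T_\varepsilon$ at which the maximum in (7) reaches $2$ satisfies
$$\log T_\varepsilon\asymp\varepsilon^{-2}.$$
This determines the time scale of the instability.

For a nonzero free Klein–Gordon wave, $\|\phi(t)\|_2$ has a positive limit. Hence (a) shows that, when $\gamma$ is bounded, $\phi$ cannot scatter to such a wave, or to any modification whose $L^2$ norm stays bounded below.

The bounds (8) are far weaker than those sought in a vector-field proof of stability. Linear decay would give $|\phi|^2\lesssim t^{-2}$, and (8) even allows $SW$ and $S^2W$ to grow like $t^{1/5}$.

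### The minimal null condition

Let $\Box=\partial_t^2-\Delta$ on $\mathbb R^{1+2}$, let $\partial=(\partial_t,\nabla)$, and set
$$A=\begin{pmatrix}\partial_1&\partial_2+1\\ \partial_2-1&-\partial_1\end{pmatrix}.$$
Consider the systems
$$\Box h=|\phi_t+A\phi|^2,\qquad\Box\phi+\phi=h_t(\phi_t+A\phi),\qquad\phi\in\mathbb R^2, \tag{A}$$
$$\Box h=\phi_t^2,\qquad\Box\phi+\phi=h_t\phi_t,\qquad\phi\in\mathbb R. \tag{B}$$
Both are purely quadratic, with no wave–wave term and no undifferentiated $h$. They satisfy the minimal null condition vacuously.

**Theorem 2.** *Take smooth data supported in the unit disc, with no symmetry assumption, and with $\|\partial h(0)\|_2\le1$.*

*(i) For (A), suppose $\kappa:=\|\phi_t+A\phi\|_2^2-\|\partial h\|_2^2>0$ at $t=0$. Then the solution blows up by time $\exp(2+28/\kappa)$.*

*(ii) For (B), suppose $\kappa:=\|\partial\phi\|_2^2+\|\phi\|_2^2-\|\partial h\|_2^2>0$ at $t=0$. Then there is no global smooth solution with $\phi$ bounded.*

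Both conditions are open and are preserved when the data are multiplied by a small $\varepsilon$.

**Scope.** Growth of the Killing field is proved when $Q\ne0$, which requires a complex field. For a single real field, the conclusions are (a) and (c). I make no claim about geodesic completeness.

## 2. Reduction and global existence

For $\mathbf g=e^{-2\gamma}g+e^{2\gamma}dz^2$, the standard reduction formulas are
$$\mathbf R_{ab}=R_{ab}-2\gamma_a\gamma_b+g_{ab}\Box_g\gamma,\qquad\mathbf R_{zz}=-e^{4\gamma}\Box_g\gamma,\qquad\Box_{\mathbf g}\phi=e^{2\gamma}\Box_g\phi.$$
Thus (1) is equivalent to
$$R_{ab}=2\,\partial_aU\cdot\partial_bU+2Vg_{ab},\qquad\Box_gU=\tfrac12V'(U). \tag{9}$$
The second equation is (3). The Einstein tensor of $g$ has components
$$G_{tt}=c^2\beta_r/r,\qquad G_{rr}=(\beta+\log c)_r/r,\qquad G_{tr}=\beta_t/r,$$
so the $tt$ and $rr$ Einstein equations are (4).

Conversely, suppose (3) and (4) hold. Let $E$ be the Einstein tensor minus its required value. Then $E$ is divergence free, and only $E_{tr}$ and $E_{\theta\theta}$ can be nonzero. The $t$ component of its divergence gives
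$$\partial_r\big[c(\beta_t-2rU_t\cdot U_r)\big]=0.$$
The bracket vanishes on the axis, so $E_{tr}=0$. The $r$ component then gives $E_{\theta\theta}=0$. The metric is smooth at the axis because $\beta$ is smooth, radial and zero there.

**Local existence.** Put $Z=(\nabla U,\Pi)$. Equation (3) is a symmetric hyperbolic system
$$Z_t=\mathsf A^j\partial_j(cZ)+f,\qquad f=\big(0,-\tfrac12ce^{2\beta}V'(U)\big),$$
with constant matrices $\mathsf A^j$. The first equation in (4) is a linear ODE for $e^{-2\beta}$, so finiteness of $\beta$ is an open condition. Also
$$\nabla\beta=x\big(|Z|^2+e^{2\beta}V\big),\qquad\nabla c=-2x\,ce^{2\beta}V. \tag{10}$$
Hence, on a fixed disc and for $k\ge2$, the map $Z\mapsto(\beta,c)$ is locally Lipschitz from $H^k$ to $H^{k+1}$.

The usual iteration, bounded in $H^k$ and contracting in $H^{k-1}$, gives a unique local solution for each $k\ge3$. Its existence time depends only on $\|Z\|_{H^k}$, $\mu$ and the support radius.

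**Energy bounds.** Since $c\le1$, the support lies in $r\le1+|t|$. Outside it, $\beta_t=\beta_r=0$, so $\beta=\mu$ there. Now (4) gives
$$0\le\beta\le\mu,\qquad e^{-2\beta}\le c\le1,\qquad\|Z\|_2^2\le2\pi\mu. \tag{11}$$
Integrating $U_r$ inward and applying Cauchy–Schwarz proves (5).

**Higher derivatives.** Fix a bounded time interval and a disc containing the support. For the rest of this section, constants may depend on these and on the datum.

By (5), $|V|+|V'|+|V''|\lesssim r^{-1/4}$ on the disc. Then (10) gives
$$|\nabla c|\lesssim1,\qquad|\nabla\beta|\lesssim1+r|Z|^2,\qquad|\nabla^2c|\,|Z|+|\nabla f|\lesssim r^{-1/2}+|Z|^2+r|Z|^3.$$
Since $|Z|$ is radial, the Ladyzhenskaya and radial Sobolev inequalities give
$$\|Z\|_4^2+\big\|r|Z|^2\big\|_\infty\lesssim\|Z\|_2\|\nabla Z\|_2.$$
The differentiated energy estimate is therefore $\frac d{dt}\|\nabla Z\|_2\lesssim1+\|\nabla Z\|_2$. So $Z$ is bounded in $H^1$, and $U$ is bounded in $L^\infty$.

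Suppose $Z$ is bounded in $H^{k-1}$, with $k\ge2$. Moser's inequalities and (10) give, on the disc,
$$\|\beta\|_{H^k}+\|\nabla c\|_{H^k}+\|f\|_{H^k}\lesssim1+\|Z\|_\infty.$$
Using the commutator estimate and $\|Z\|_\infty^2\lesssim\|Z\|_2\|Z\|_{H^2}$, we obtain
$$\frac d{dt}\|Z\|_{H^k}\lesssim\|\nabla c\|_\infty\|Z\|_{H^k}+\|\nabla c\|_{H^k}\|Z\|_\infty+\|f\|_{H^k}\lesssim1+\|Z\|_{H^k}.$$
Thus the solution is smooth and global in both time directions. Causal curves have bounded coordinate speed on bounded time intervals, so the $t$-slices are Cauchy surfaces.

## 3. Null geometry

From now on assume $e^{2\mu}\le2$, so that $\frac12\le c\le1$. The setup below is standard for rotationally symmetric 2+1 gravity; compare Andersson–Gudapati–Szeftel.

The functions $u$ and $v$ are constant along $dr/dt=c$ and $dr/dt=-c$, respectively. Every such ray reaches the axis. An outgoing ray meets each later-arriving ingoing ray exactly once, transversally. Hence $(u,v)$ are smooth global coordinates on $\{v\ge u\}$, with $r_v>0>r_u$.

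Both $v-(t+4)$ and $(t+4)-u$ lie in $[r,2r]$. Together with finite propagation speed, this gives
$$t+4\le v\le3(t+4)\ \text{ on }\{u>0\},\qquad U=0\ \text{ on }\{t\ge0,\ u\le2\}. \tag{12}$$

Write $g=-\Omega^2du\,dv+r^2d\theta^2$. Then $W=\Omega^2e^{-2\gamma}$ and $e^{-2\beta}=-4r_ur_v/\Omega^2$. On the axis, $r_v=-r_u=\frac12$. Equations (9) give
$$r_{uv}=F:=\tfrac12r\Omega^2V\ge0,\qquad\Big(\frac{r_v}{\Omega^2}\Big)_v=-\frac{2r|U_v|^2}{\Omega^2},\qquad\Big(\frac{r_u}{\Omega^2}\Big)_u=-\frac{2r|U_u|^2}{\Omega^2}, \tag{13}$$
$$(rU_u)_v+(rU_v)_u=-\tfrac14r\Omega^2V'(U),\qquad\text{in particular}\quad(r\gamma_u)_v+(r\gamma_v)_u=F. \tag{14}$$
Differentiating the formula for $e^{-2\beta}$ yields
$$\beta_v=\frac{r|U_v|^2}{r_v}+\frac F{2|r_u|},\qquad-\beta_u=\frac{r|U_u|^2}{|r_u|}+\frac F{2r_v}.$$
In particular, $0\le(\log r_v)_u\le-2\beta_u$ and $0\le-(\log|r_u|)_v\le2\beta_v$. Put $\rho=(v-u)/2$. Integrating from the axis gives
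$$\tfrac14\le r_v,|r_u|\le\tfrac12,\qquad\tfrac12\rho\le r\le\rho,\qquad\tfrac12\le\Omega^2\le2. \tag{15}$$
Consequently, along every outgoing and every ingoing ray, respectively,
$$\int\big(r|U_v|^2+F\big)\,dv\le\mu,\qquad\int\big(r|U_u|^2+F\big)\,du\le\mu. \tag{16}$$

The deviation of $r$ from its flat value is *linear* in $F$:
$$a:=r_u+\tfrac12=\int_u^vF(u,v')\,dv',\qquad D:=\rho-r=\iint_{u\le u'\le v'\le v}F\,du'dv'. \tag{17}$$
Likewise, $\frac12-r_v=\int_u^vF(u',v)\,du'$.

Finally, set $\ell=\log(r/\rho)\in[-\log2,0]$. It is smooth up to the axis and satisfies
$$r|\ell|\le D,\qquad r\ell_u=r_u+\frac r{2\rho}=a-\frac D{2\rho},\qquad r\ell_v=r_v-\frac r{2\rho}. \tag{18}$$

## 4. The infrared inequality

**Proposition 3.** *If $\mu_0$ is sufficiently small, then for every $T\ge1$,*
$$J(T):=\iint_{1\le u\le v\le T}\frac{F}{\sqrt{uv}}\,du\,dv\le8\sqrt{\mu\log T}.$$

This estimate assumes no decay. We pair $\gamma$ with a flat wave whose energy grows logarithmically. A weight makes every error linear in $F$, with a small coefficient.

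Test functions with a logarithmic gain are familiar from critical semilinear wave equations (Yordanov–Zhang; Zhou). Mass loss by a point scalar charge in two dimensions was observed by Burko.

*Proof.* Put
$$w=\log(\sqrt u+\sqrt v),\qquad\vartheta=1-\sqrt{u/v},\qquad\omega=e^{-\vartheta\ell/2}\in[1,\sqrt2].$$
Direct differentiation gives
$$w_u+w_v=\frac1{2\sqrt{uv}},\qquad w_u-w_v=\vartheta w_u=-4\rho\,w_{uv}.$$
By (14),
$$(r\gamma_u)_v=\tfrac12(F+r_v\gamma_u-r_u\gamma_v),\qquad(r\gamma_v)_u=\tfrac12(F-r_v\gamma_u+r_u\gamma_v).$$
Combining these identities with (18), we find
$$(r\gamma_uw_u)_v+(r\gamma_vw_v)_u=\frac F{4\sqrt{uv}}+\frac r2\,\vartheta w_u(\ell_v\gamma_u-\ell_u\gamma_v).$$
The term $\ell_v\gamma_u$ would lose a logarithm in the estimates below. The weight $\omega$ cancels it:
$$(\omega r\gamma_uw_u)_v+(\omega r\gamma_vw_v)_u=\omega\Big(\frac F{4\sqrt{uv}}-\mathcal R\Big), \tag{19}$$
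where
$$\mathcal R=\frac r2\Big[w_u\vartheta_v\ell\,\gamma_u+\big(\vartheta(w_u+w_v)\ell_u+w_v\vartheta_u\ell\big)\gamma_v\Big].$$
We have
$$w_u\vartheta_v\le\frac1{4v^2},\qquad|w_v\vartheta_u|\le\frac1{4u^{1/2}v^{3/2}},\qquad\vartheta\le\frac{2\rho}v.$$
Hence, by (18),
$$|\mathcal R|\le\frac{\rho a|\gamma_v|}{u^{1/2}v^{3/2}}+\frac{D|\gamma_v|}{u^{1/2}v^{3/2}}+\frac{D|\gamma_u|}{v^2}. \tag{20}$$

Integrate (19) over the triangle $1\le u\le v\le T$. The axis contributes nothing, since $r=0$ there. We have $rw_u^2\le1/(8u)$ and $rw_v^2\le1/(8v)$. By Cauchy–Schwarz and (16), the other two sides contribute at most $\sqrt{\mu\log T}$ in total.

Insert (17) into (20) and apply Fubini's theorem:
$$\iint|\mathcal R|\le\iint_{1\le u'\le v'\le T}F(u',v')\,(K_1+K_2+K_3)\,du'dv'.$$
Cauchy–Schwarz along null rays, with (15) and (16), bounds the three kernels with absolute constants:
$$K_1=\int_{v'}^T\frac{(\rho|\gamma_v|)(u',v)}{u'^{1/2}v^{3/2}}\,dv\lesssim\sqrt{\frac\mu{u'}}\Big(\int_{v'}^\infty\frac{dv}{v^2}\Big)^{1/2}=\frac{\sqrt\mu}{\sqrt{u'v'}},$$
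$$K_2=\int_1^{u'}\!\!\int_{v'}^T\frac{|\gamma_v|}{u^{1/2}v^{3/2}}\,dv\,du\lesssim\frac{\sqrt\mu}{v'}\int_0^{v'}\frac{du}{\sqrt{u(v'-u)}}\lesssim\frac{\sqrt\mu}{v'},$$
$$K_3=\int_{v'}^T\!\!\int_1^{u'}\frac{|\gamma_u|}{v^2}\,du\,dv\lesssim\sqrt\mu\int_{v'}^\infty\Big(\log\frac v{v-v'}\Big)^{1/2}\frac{dv}{v^2}\lesssim\frac{\sqrt\mu}{v'}.$$
Since $v'\ge\sqrt{u'v'}$, we conclude that
$$\tfrac14J(T)\le\sqrt{\mu\log T}+C\sqrt\mu\,J(T).$$
Choosing $C\sqrt{\mu_0}\le\frac18$ completes the proof. ∎

## 5. Proof of Theorem 1(a) and (b)

**Part (a).** Comparing volume forms gives $F\,du\,dv=ce^{2\beta}V\,r\,dr\,dt$, and $ce^{2\beta}\ge1$ by (11). By (12), on the support of $V$ in $t\ge0$ we have $u\ge1$ and $\sqrt{uv}\le v\le12(1+t)$. So the left side of (6) is at most $24\pi J(3T+12)$. Proposition 3 proves (a).

**Part (b).** Equation (3) conserves $Q$. Hence (11) gives, at every time,
$$\|\phi(t)\|_2^2\ge m_0:=\frac{Q^2}{2\pi\mu}. \tag{21}$$
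Poincaré's inequality, applied to a cutoff of $\phi$ on the disc of radius $2r_0$, gives
$$\|\phi\|_2^2\lesssim\int_{r\ge r_0}|\phi|^2\,dx+r_0^2\mu.$$
If $r_0\le|Q|/(C\mu)$ with $C$ large, it follows that $\int_{r\ge r_0}|\phi|^2dx\gtrsim m_0$. Let $G$ denote the maximum in (7). Then (6) implies
$$m_0G^{-1}\log T\lesssim\sqrt{\mu\log T},$$
which is (7).

Next suppose $\|\phi(t)\|_\infty\lesssim t^{-1}(\log t)^k$ for large $t$, with $k\ge0$. For a small fixed $\eta>0$, the disc $r\le\eta t(\log t)^{-k}$ carries at most $m_0/2$ of the mass (21). Outside that disc, (5) gives $|\gamma|=O(\sqrt{\log\log t})$. Thus
$$\int V\,dx\ge(\log t)^{-1/4}$$
for large $t$. This contradicts (6). ∎

## 6. Proof of Theorem 1(c)

A real field has no conserved charge. We show that (8) supplies a substitute, namely an adiabatically conserved particle number on hyperboloids.

Assume (8) with $0<\delta\le1$, and suppose $\phi\not\equiv0$. Constants may now depend on the solution.

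### Step 1. A weighted flux estimate

We claim that
$$\int_u^\infty\sqrt v\;r|U_v|^2\,dv\lesssim\mu\sqrt u\qquad(u\ge1). \tag{22}$$
This is in the spirit of estimates of Christodoulou–Tahvildar-Zadeh and Dafermos–Rodnianski.

Taking the scalar product of (14) with $U_v$ gives
$$(r|U_v|^2)_u+r_vU_u\cdot U_v=-\tfrac14r\Omega^2\partial_vV.$$
Combining this with (13), we obtain
$$\Big(\frac{r|U_v|^2}{r_v}\Big)_u+\Big(\frac F{2r_v}\Big)_v=\frac F{2r}-U_u\cdot U_v. \tag{23}$$

Fix $u_0\ge1$ and $T>2u_0$. Put
$$b(v)=\big(\sqrt v-\sqrt{2u_0}\big)_+,\qquad X=\max_{1\le u\le u_0}\int_{2u_0}^Tb\,r|U_v|^2\,dv.$$
Multiply (23) by $b$ and integrate over $[1,u_1]\times[2u_0,T]$, for $u_1\le u_0$. On this rectangle $r\ge v/8$.

The boundary term at $v=T$ has the favourable sign. The one at $u=1$ is $O(\mu)$, because $U$ vanishes there for $v\ge12$. Therefore, by (16),
$$\begin{aligned}
X&\lesssim\mu+\iint\frac F{\sqrt v}+\Big(\iint b\,r|U_v|^2\Big)^{1/2}\Big(\iint\frac{r|U_u|^2}{v^{3/2}}\Big)^{1/2}\\
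&\lesssim\mu\sqrt{u_0}+\big(\mu\sqrt{u_0}\,X\big)^{1/2}.
\end{aligned}$$
So $X\lesssim\mu\sqrt{u_0}$, uniformly in $T$. Since $\sqrt v\le b+\sqrt{2u_0}$, this proves (22).

### Step 2. An equation on hyperboloids

Regard $(u+v)/2$ and $\rho$ as time and radius in flat $\mathbb R^{1+2}$. Under $r\mapsto-r$, the coordinates $u$ and $v$ are exchanged. Hence $\phi$, $\ell$ and $W$ are smooth even functions of $\rho$.

By (14), $\Phi=\sqrt r\,\phi$ satisfies
$$\Phi_{uv}=\Big(\frac F{2r}-\frac{r_ur_v}{4r^2}-\frac W4\Big)\Phi.$$
With the flat operator $\Box$, the function $\tilde\phi=\Phi/\sqrt\rho=e^{\ell/2}\phi$ therefore satisfies
$$\Box\tilde\phi+W\tilde\phi=p\tilde\phi,\qquad p=\Omega^2V+\frac{|r_u|r_v}{r^2}-\frac1{4\rho^2}.$$

On $\{u\ge1\}$ we have
$$|p|\lesssim s^{-1-\delta},\qquad u|\ell_u|+v|\ell_v|\lesssim s. \tag{24}$$
If $v\ge2u$, this follows from $\rho\ge v/4$, (8), (15) and (18). If $v\le2u$, then (8) and (17) show that each of $2|r_u|$, $2r_v$ and $r/\rho$ equals
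$$1+O\big(\min(1,\rho^2s^{-1-\delta})\big),$$
and (24) follows again.

Write $u=se^{-y}$, $v=se^y$ and $\sigma=\log s$. Then $(y,\theta)$ are polar coordinates on $\mathbb H^2$. For the rest of this section, a prime denotes $\partial_\sigma=S$.

Let $\varphi$ be the real or imaginary part of $s^{1/2}\tilde\phi$, chosen so that the corresponding part of $\phi$ is not identically zero. For large $s$, (12) shows that $\varphi$ is supported in $u\ge2$, a compact subset of $\mathbb H^2$.

Choose a cutoff $0\le\zeta(u)\le1$, equal to $0$ for $u\le1$ and to $1$ for $u\ge2$. Put $W_0=1+\zeta(W-1)$. Since $\Box=s^{-2}(\partial_\sigma^2+\partial_\sigma-\Delta_{\mathbb H^2})$,
$$\varphi''+L\varphi=s^2p\varphi,\qquad L=-\Delta_{\mathbb H^2}-\tfrac14+s^2W_0.$$
For large $s$, hypothesis (8) gives the following operator bounds on $L^2(\mathbb H^2)$:
$$L\gtrsim s^2,\qquad\|L'\|\lesssim s^{(5-\delta)/2},\qquad\|L''\|\lesssim s^{3-\delta}.$$

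The Cauchy data $(\varphi,\varphi')$ are nonzero on every late hyperboloid. Indeed, the part of the hyperboloid in $u\ge1$ extends to a Cauchy surface through the region where $\phi=0$. Vanishing data would then force the chosen part of $\phi$ to vanish identically.

### Step 3. The particle number has a positive limit

Let $\Lambda=L^{1/2}\gtrsim s$. The formula $\Lambda=\frac2\pi\int_0^\infty L(L+\lambda^2)^{-1}d\lambda$ shows that $\Lambda(\sigma)-\Lambda(\sigma_0)$ is bounded and depends smoothly on $\sigma$ in operator norm.

For bounded $X$, the equation $\Lambda Y+Y\Lambda=X$, understood in the sense of forms, has the unique bounded solution
$$\mathcal G(X)=\int_0^\infty e^{-\lambda\Lambda}Xe^{-\lambda\Lambda}\,d\lambda,\qquad\|\mathcal G(X)\|\lesssim s^{-1}\|X\|.$$
Define the symmetric operator $B=\mathcal G(\Lambda')$. Differentiating $\Lambda^2=L$ and $\Lambda B+B\Lambda=\Lambda'$ gives
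$$\Lambda'=\mathcal G(L'),\qquad\Lambda''=\mathcal G\big(L''-2(\Lambda')^2\big),\qquad B'=\mathcal G(\Lambda''-\Lambda'B-B\Lambda').$$
Consequently,
$$\|\Lambda'\|\lesssim s^{(3-\delta)/2},\quad\|\Lambda''\|\lesssim s^{2-\delta},\quad\|B\|\lesssim s^{(1-\delta)/2},\quad\|B'\|\lesssim s^{1-\delta}.$$

Set $\chi=\Lambda^{-1}\varphi'$ and $n=\|\varphi\|^2+\|\chi\|^2$. Then
$$\varphi'=\Lambda\chi,\qquad\chi'=-\Lambda\varphi+\mathsf e,\qquad\mathsf e=\Lambda^{-1}(s^2p\varphi-\Lambda'\chi),$$
and $\|\mathsf e\|\lesssim s^{(1-\delta)/2}\sqrt n$. Define the particle number
$$N=\langle\Lambda\varphi,\varphi\rangle+\langle\Lambda\chi,\chi\rangle\gtrsim s\,n>0.$$
We compute
$$N'=\langle\Lambda'\varphi,\varphi\rangle-\langle\Lambda'\chi,\chi\rangle+2\langle s^2p\varphi,\chi\rangle,$$
$$2\langle B\varphi,\chi\rangle'=\langle\Lambda'\chi,\chi\rangle-\langle\Lambda'\varphi,\varphi\rangle+2\langle B'\varphi,\chi\rangle+2\langle B\varphi,\mathsf e\rangle.$$
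The leading terms cancel in the sum. Thus $\tilde N=N+2\langle B\varphi,\chi\rangle$ satisfies
$$\tilde N=\big(1+O(s^{-1/2})\big)N,\qquad|\tilde N'|\lesssim s^{1-\delta}n\lesssim e^{-\delta\sigma}\tilde N.$$
Hence $N\to N_\infty\in(0,\infty)$.

Also $\langle\varphi,\chi\rangle=O(s^{-1})$, and
$$\langle\varphi,\chi\rangle'=N-2\langle\Lambda\varphi,\varphi\rangle+O(s^{-1/2}).$$
Integrating from a large fixed $\sigma_0$ gives
$$\int_{\sigma_0}^\Sigma\langle\Lambda\varphi,\varphi\rangle\,d\sigma=\big(\tfrac12N_\infty+o(1)\big)\Sigma\qquad(\Sigma\to\infty). \tag{25}$$

### Step 4. Contradiction

For $\sigma_0\le\sigma\le\Sigma$, the support of $\varphi$ lies in $1\le u\le v\le e^{2\Sigma}$. The double integrals below are over this triangle.

We have $\rho=s\sinh y$ and $du\,dv=2s^2d\sigma\,dy$. Since $\gamma$ is bounded, Proposition 3 yields
$$\int_{\sigma_0}^\Sigma s\|\varphi\|^2d\sigma\lesssim\iint\frac{r|\phi|^2}{s}\,du\,dv\lesssim J(e^{2\Sigma})\lesssim\sqrt\Sigma.$$

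Next, $\|\Lambda\varphi\|^2\lesssim\|\varphi_y\|^2+s^2\|\varphi\|^2$, where $\partial_y=v\partial_v-u\partial_u$. Using (24), followed by (22), (16) and the last display, we get
$$\int_{\sigma_0}^\Sigma s^{-1}\|\Lambda\varphi\|^2d\sigma\lesssim\iint r\Big(\frac{\sqrt v}{u^{3/2}}|\phi_v|^2+\frac{|\phi_u|^2}{v}+\frac{|\phi|^2}{s}\Big)du\,dv\lesssim\Sigma.$$
By Cauchy–Schwarz, the left side of (25) is $O(\Sigma^{3/4})$. This contradicts $N_\infty>0$ and completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Put $\tau=t+2$ and $\sigma=\log\tau$. A smooth solution is supported in $|x|\le\tau-1$. In $|x|<\tau$, the function
$$w=\log\Big(\tau+\sqrt{\tau^2-|x|^2}\Big)$$
satisfies
$$\Box w=0,\qquad w_t=(\tau^2-|x|^2)^{-1/2}\ge\frac1\tau,\qquad|\nabla w|\le w_t.$$
In particular, $\int_{|x|\le\tau-1}|\partial w|^2dx\le2\pi\sigma$.

Define $Y=\int(h_tw_t+\nabla h\cdot\nabla w)\,dx$. Then $dY/dt=\int w_t\,\Box h\,dx$. In both systems $\Box h\ge0$, so
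$$\frac{dY}{d\sigma}\ge\int\Box h\,dx,\qquad Y^2\le2\pi\sigma\|\partial h\|_2^2. \tag{26}$$

**Part (i).** The operator $A$ is skew-adjoint and $A^2=\Delta-1$. Thus $\psi=\phi_t+A\phi$ solves $\psi_t-A\psi=h_t\psi$, and
$$\frac d{dt}\|\psi\|_2^2=2\int h_t|\psi|^2dx=\frac d{dt}\|\partial h\|_2^2.$$
Hence $\|\psi\|_2^2=\kappa+\|\partial h\|_2^2$, and (26) gives
$$\frac{dY}{d\sigma}\ge\kappa+\frac{Y^2}{2\pi\sigma}.$$

Initially $Y\ge-3$. If the solution reaches $\sigma_1=\log2+10/\kappa$, then $Y(\sigma_1)\ge7$. Integrating $-\frac d{d\sigma}(1/Y)\ge1/(2\pi\sigma)$ gives
$$\log(\sigma/\sigma_1)\le2\pi/7<1$$
for as long as the solution exists. So it cannot exist beyond $\sigma=e\sigma_1\le2+28/\kappa$.

**Part (ii).** Suppose the solution is global and $|\phi|\le b$. The two energy identities give
$$m:=\|\partial\phi\|_2^2+\|\phi\|_2^2=\kappa+\|\partial h\|_2^2.$$
Put $P=\|\phi_t\|_2^2$, $H=\int\phi\phi_t\,dx$ and $C_b=2+b^2/2$. Then $|H|\le m/2$ and $|H|\le b\tau\sqrt{\pi m}$. Moreover,
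$$\frac{dH}{dt}=2P-m+\int h_t\phi_t\phi\,dx\le2P-m+b\sqrt{mP}\le C_bP-\frac m2.$$

By (26), the quantity $\tilde Y=C_bY-H/\tau$ satisfies $\tilde Y^2\le C\sigma m$, with $C$ depending only on $b$. It also satisfies
$$\frac{d\tilde Y}{d\sigma}\ge\frac m2+\frac H\tau\ge\frac m4\ge\frac14\max\Big(\kappa,\frac{\tilde Y^2}{C\sigma}\Big).$$
Thus $\tilde Y$ becomes positive. Since $\int^\infty d\sigma/\sigma=\infty$, it then diverges in finite time, which is a contradiction. ∎
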